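\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}
\title[Limit points of gaps between zeros]{Limit points of gaps between zeros of the derivatives of the Riemann $\xi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06, 30D20, 60G10}

\begin{abstract}
We show, under the Riemann hypothesis, that the gaps between the zeros of $\xi(s)$ and those between the zeros of $\xi'(s)$ cannot both have a discrete distribution. More generally, if a limiting distribution of the normalized gaps for $\xi^{(k)}(s)$ is purely atomic, then the corresponding distribution for every higher derivative is continuous on $(0,\infty)$. Hence, for all $k\geq0$ with at most one exception, the normalized gaps between the zeros of $\xi^{(k)}(s)$ have uncountably many limit points.
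\end{abstract}
\maketitle

\section{Introduction}

Let
\[
\xi(s)=\frac{s(s-1)}{2}\pi^{-s/2}\Gamma\Big(\frac s2\Big)\zeta(s).
\]
The Riemann hypothesis (RH) places the zeros of every derivative $\xi^{(k)}(s)$, $k\geq0$, on the critical line. We denote them by $\frac12+i\gamma_k$ and count them with multiplicity. If $\gamma_k'$ is the ordinate following $\gamma_k>1$, we put
\[
\delta(\gamma_k)=(\gamma_k'-\gamma_k)\frac{\log\gamma_k}{2\pi}.
\]
These normalized gaps have mean value $1$. Let $\mathcal L_k$ be the set of their finite limit points. Random matrix theory predicts that $\mathcal L_k=[0,\infty)$.

This is far from known. One cannot even exclude the Alternative Hypothesis (AH), which we take in the weak form that the distance from $\delta(\gamma_0)$ to $\frac12\mathbb Z$ tends to zero outside a set of zeros of density zero. Farmer and Gonek \cite{FG} proposed the zeros of $\xi'(s)$ as a way of testing AH. Bui \cite{B} then proved on RH that $\liminf\delta(\gamma_1)<0.7203$ and $\limsup\delta(\gamma_1)>1.5$. Our first result says that discreteness of any kind, half-integral or not, can occur for at most one of $\xi,\xi',\xi'',\dots$.

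\begin{theo}
Assume RH. Then $\mathcal L_k$ is uncountable for every $k\geq0$, with at most one exception. In particular, at least one of $\mathcal L_0$ and $\mathcal L_1$ is uncountable.
\end{theo}

\begin{rem}
We know of no earlier result implying that some $\mathcal L_k$ is infinite. Bondarenko and Heap \cite{BH} recently showed on RH that $\liminf\delta(\gamma_0)\leq\frac12$, which is consistent with AH. So are the known correlations of all orders, by work of Lagarias and Rodgers \cite{LR} and of Tao \cite{Ta}.
\end{rem}

Theorem 1 comes from a statement about distributions. For Borel sets $S\subset[0,\infty)$ let
\[
\nu_{k,T}(S)=\Big(\frac{T}{2\pi}\log T\Big)^{-1}\#\{1<\gamma_k\leq T:\ \delta(\gamma_k)\in S\},
\]
and let $D_k^{+}(\alpha)$ and $D_k^{-}(\alpha)$ be the upper and lower limits of $\nu_{k,T}([0,\alpha])$ as $T\to\infty$. One of the expectations recorded in \cite{B} is that $D_1^{+}$ and $D_1^{-}$ agree and are continuous. We shall see that every sequence $T\to\infty$ has a subsequence along which all the $\nu_{k,T}$ converge weakly to probability measures.

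\begin{theo}
Assume RH. Let $0\leq k<l$, and suppose that $\nu_{k,T}\to\nu_k$ and $\nu_{l,T}\to\nu_l$ along some sequence $T\to\infty$. If $\nu_k$ is purely atomic, then
\[
\nu_l(\{\alpha\})=0\qquad\text{for every }\alpha>0.
\]
\end{theo}

\begin{coro}
Assume RH and AH. Then $D_l^{+}$ and $D_l^{-}$ are continuous on $(0,\infty)$ for every $l\geq1$.
\end{coro}

\begin{rem}
The atoms of $\nu_k$ may form any countable set, for instance the rationals. The point $\alpha=0$ is left out because zeros of high multiplicity survive differentiation. We do not remove the possible exception in Theorem 1, and we do not refute AH. The conjectures that $\liminf\delta(\gamma_1)=0$ and $\limsup\delta(\gamma_1)=\infty$ also remain open.
\end{rem}

We use the local limits of $\xi'/\xi$ studied by Sodin \cite{So}, who built on Aizenman and Warzel \cite{AW}. Sodin identified the limiting process of the zeros of $\xi'$ assuming RH and the full GUE conjecture. We prove instead a rigidity property of whatever limit occurs. Its closest relatives known to us are Szeg\H o's theorem on power series with finitely many distinct coefficients, and the theorem of Borichev, M.~Sodin and Weiss \cite{BSW} that a finitely valued stationary sequence with a spectral gap is periodic. From that circle of ideas we take the principle that discreteness turns approximate agreement into exact agreement.

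Section 2 sets up the problem and states the key proposition. The lemmas are collected in Section 3, the proposition is proved in Section 4, and the theorems are deduced in Section 5.

\section{Initial manipulations}

RH is assumed from now on. We write $z=x+iy$, and $\HH$ is the upper half-plane. Let $\cZ$ be the set of real entire functions $Z$, taken up to nonzero real factors, for which
\[
F=-Z'/Z
\]
maps $\HH$ holomorphically into $\HH$. We give $\cZ$ the topology of locally uniform convergence of $F$ in $\HH$. Since $|Z(x+iy)|$ increases with $|y|$, this is the same as locally uniform convergence in $\C$ of suitably normalized functions $Z$. The real line acts on $\cZ$ by translation.

These functions belong to the Laguerre--P\'olya class. If $Z$ has infinitely many zeros, then all its derivatives lie in $\cZ$, and the zeros of successive derivatives interlace. Also $F'>0$ on $\R$ away from the poles. It follows that a multiple zero of $Z^{(j)}$ is a zero of $Z$ of order greater than $j$. A \emph{gap} of $Z$ is the interval between two consecutive zeros; multiple zeros give gaps of length $0$.

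With $t$ uniformly distributed in $[0,T]$, put
\[
Z_T(z)=\xi\Big(\frac12+it+\frac{2\pi iz}{\log T}\Big).
\]
This is a random element of $\cZ$. We shall show that its limits in law are stationary, and that they and their derivatives almost surely have the following properties, for any given $\alpha>0$.
\begin{itemize}
\item[(A)] $F(Rz)\to i\pi$ locally uniformly in $\HH$ as $R\to\infty$.
\item[(B)] $R^{-1}\log|F'(Rz)|\to0$ in $L^1_{\rm loc}(\HH)$ as $R\to\infty$.
\item[(C)] The functions $F^{(m)}(z)$ and $F^{(m)}(z+\alpha)$, $m\geq0$, are algebraically independent over $\C$.
\end{itemize}

Fix $j\geq1$ and $\alpha>0$. We call $b\in\R$ a \emph{marked point} of $Z$ if $[b,b+\alpha]$ is a gap of $Z^{(j)}$. Its \emph{type} is the pair of orders of vanishing of $Z$ at $b$ and $b+\alpha$.

\begin{prop}
Let $\PP$ be a stationary ergodic probability measure on $\cZ$. Suppose that almost surely {\rm(A)} and {\rm(B)} hold and all gaps of $Z$ have lengths in a fixed countable set $\{a_1,a_2,\dots\}$. Then for almost every $Z$ there is a real sequence $\mu_n$, convergent in $[-\infty,\infty]$, with the following property. For each marked point $b$ of $Z$ there are translates $Y_n$ and $\tY_n$ of $Z$, suitably normalized, such that
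\begin{itemize}
\item[(i)] $Y_n\to Z(b+\cdot)$, and $0$ is a marked point of $Y_n$ of the same type as $b$;
\item[(ii)] on each fixed disc we have $\tY_n=Y_ne^{A_n}$ for large $n$, where $A_n$ is holomorphic, $A_n(0)=0$, and uniformly
\[
A_n(z)\to0,\qquad A_n'(z)=\varepsilon_ne^{\mu_nz}(1+o(1)),
\]
with constants $\varepsilon_n\neq0$;
\item[(iii)] $\tY_n$ has a marked point which tends to $0$.
\end{itemize}
\end{prop}

Thus every gap of $Z^{(j)}$ of length $\alpha$ keeps its length exactly under a small perturbation of a very particular shape. In Section 5 we show that this is incompatible with (C).

To prove the Proposition we compare $Z$ with a translate that is extremely close to it. By countability, the zeros of the two functions match in long blocks, each block being shifted rigidly. This forces the closeness to spread along the line. The shifts vary from block to block, and we remove them with a Wronskian. The maximum principle then locates a block on which what is left behaves like an exponential.

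\section{Auxiliary lemmas}

The first lemma contains all the arithmetic that we need. The existence of local limits is in \cite{So}. The Gaussian law is obtained by Selberg's method, and its one-point form is due to Lester \cite{Le}. Let $G$ be the centred, circularly symmetric Gaussian holomorphic function on $\HH$ with
\[
\mathbb E\,G(z)\overline{G(w)}=\int_0^\infty ue^{iu(z-\bar w)}\,du.
\]
The functions $u^me^{-u}$ are linearly independent, so each vector $(G(i),\dots,G^{(m)}(i))$ has a density.

\begin{lemm}
Every sequence $T\to\infty$ has a subsequence along which $Z_T$ converges in law to a stationary random element $Z$ of $\cZ$ with infinitely many zeros. For each $k\geq0$ the function $F_k=-Z^{(k+1)}/Z^{(k)}$ satisfies
\begin{equation}\label{clt}
R\big(F_k(Rz)-i\pi\big)\to G(z)\qquad(R\to\infty)
\end{equation}
in law, for the topology of locally uniform convergence in $\HH$.
\end{lemm}

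\begin{proof}
The holomorphic self-maps of $\HH$, together with the constants in $\R\cup\{\infty\}$, form a compact space. So $F_T=-Z_T'/Z_T$ converges in law along a subsequence. The limit $F$ is stationary, since a fixed translation moves $t$ by $o(1)$.

Let $R=R(T)\to\infty$ with $R\leq\log\log T$. Put $X=T^{1/\sqrt R}$ and $s=\frac12-it-2\pi iRz/\log T$. The functional equation and Stirling's formula give, for $\sqrt T\leq t\leq T$,
\[
F_T(Rz)=\frac{2\pi i}{\log T}\Big(\frac{\zeta'}{\zeta}(s)+\frac{\log t}{2}+O(1)\Big).
\]
Write $s=\sigma+i\tau$ and $\sigma_1=\frac12+1/\log X$. For $\sigma\geq\sigma_1$, Selberg's formula \cite[\S14.21]{Ti} reads
\[
\frac{\zeta'}{\zeta}(s)=-\sum_{n<X^2}\frac{\Lambda_X(n)}{n^s}
+O\bigg(X^{\frac12-\sigma}\Big(\Big|\sum_{n<X^2}\frac{\Lambda_X(n)}{n^{\sigma_1+i\tau}}\Big|+\log T\Big)\bigg),
\]
where $0\leq\Lambda_X\leq\Lambda$, and $\Lambda_X(n)=\Lambda(n)$ for $n\leq X$. Here $X^{1/2-\sigma}=e^{-2\pi y\sqrt R}$. By the mean value theorem for Dirichlet polynomials,
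\[
R\big(F_T(Rz)-i\pi\big)=-\frac{2\pi iR}{\log T}\sum_{p\leq X}\frac{\log p}{p^s}+o(1)
\]
in mean square over this range of $t$, locally uniformly in $z\in\HH$.

As $X=T^{o(1)}$, all joint moments of the sums on the right agree asymptotically with those obtained on replacing the $p^{it}$ by independent uniform phases. The individual terms tend to $0$ uniformly, and the covariance tends to that of $G$ by the prime number theorem. Hence the finite-dimensional distributions converge to those of $G$. The locally bounded mean squares give tightness. Since $R(T)$ may grow arbitrarily slowly, a diagonal argument gives \eqref{clt} for $F$.

In particular $F$ is almost surely neither constant nor linear. Its Herglotz measure is a vague limit of counting measures, and so is a counting measure. Thus $F=-Z'/Z$, where $Z\in\cZ$ has at least one zero, and hence infinitely many by stationarity. Finally $F_{k+1}=F_k-F_k'/F_k$, and \eqref{clt} for $F_k$ implies that $RF_k'(Rz)\to0$ in probability. So \eqref{clt} follows for all $k$ by induction.
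\end{proof}

\begin{lemm}
Let $Z$ be as in Lemma 1. For each $k\geq0$ and $\alpha>0$, the function $Z^{(k)}$ almost surely satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{lemm}

\begin{proof}
Write $F=F_k$. The bounded function $(F-i)/(F+i)$ is the Poisson integral of its values on the line $y=1$. By Birkhoff's theorem it almost surely has a limit along the imaginary axis. By \eqref{clt} the corresponding limit of $F$ is $i\pi$, and Vitali's theorem gives (A).

For $y\geq1$ we have $|F'(z)|\leq\Im F(z)/y\ll|z|^2$. Apply the theory of bounded functions in a half-plane \cite[\S16.1]{H} to $F'(z)/z^2$. It provides $\lambda\geq0$ such that $F'(z)\ll|z|^2e^{-\lambda y}$ for $y\geq1$, and $R^{-1}\log|F'(Rz)|\to-\lambda y$ in $L^1_{\rm loc}(\HH)$. If $\lambda>0$, then $R(F(iR)-i\pi)\to0$. This event has probability $0$ by \eqref{clt}, which proves (B).

For (C), first fix a nonzero polynomial $Q$ in the $F^{(m)}(z)$ and $F^{(m)}(z+\alpha)$. Write $F=i\pi+h$, replace each $h^{(m)}(z+\alpha)$ by its Taylor series about $z$, and give $h^{(m)}(z)$ the weight $m+1$. The resulting formal series is not zero, because the substitution is exact for polynomials $h$, whose derivatives at two points can be prescribed up to any order. Let $Q_d$ be its nonzero part of least weight $d$. By \eqref{clt}, the value of $R^dQ$ at $z=iR$ converges in law to $Q_d(G(i),G'(i),\dots)$, which is almost surely nonzero. So almost surely $Q$ does not vanish identically in $z$.

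Now any algebraic relation makes the Wronskian of finitely many distinct monomials vanish identically. There are only countably many such Wronskians. Each is a nonzero polynomial, since the monomials are linearly independent over the constants. This proves (C).
\end{proof}

We next recall the scaling method for subharmonic functions; see \cite{Az} and \cite[Theorem 4.1.9]{H}. Let $f_n$ be holomorphic, let $L=L_n\to\infty$, and put $v_n(z)=L^{-1}\log|f_n(Lz)|$. Suppose that the $v_n$ are locally uniformly bounded above in a domain. Then along a subsequence they either tend to $-\infty$ locally uniformly, or converge in $L^1_{\rm loc}$ to a subharmonic function. We call the limit $v$ the \emph{profile} of $f_n$ at scale $L$. For $\mathcal K$ compact and $\psi$ continuous we have Hartogs' inequality
\begin{equation}\label{hartogs}
\limsup_{n\to\infty}\ \sup_{\mathcal K}(v_n-\psi)\leq\sup_{\mathcal K}(v-\psi).
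\end{equation}
If $v\not\equiv-\infty$, the rescaled zeros, each with mass $1/L$, converge to the Riesz measure $\Delta v/2\pi$. The Riesz measure of $\pi|y|$ is Lebesgue measure on $\R$.

The following is a form of Cartan's estimate.

\begin{lemm}
If the profile $v$ is continuous, then $v_n-v\to0$ uniformly on any compact set $\mathcal K$, outside discs whose radii have sum $o(1)$.
\end{lemm}

\begin{proof}
The Riesz measures $\sigma_n$ of $v_n$ have bounded mass near $\mathcal K$. Let $\eta>0$ be small. By Vitali's covering lemma, the points $z\in\mathcal K$ with $\sigma_n(\{|w-z|<r\})>r/\sqrt\eta$ for some $r\leq\eta$ lie in discs of total radius $O(\sqrt\eta)$. At any other point, Jensen's formula shows that $v_n(z)$ is within $\sqrt\eta$ of its average over $|w-z|<\eta$. These averages converge uniformly to those of $v$. Now let $\eta\to0$ slowly.
\end{proof}

We call a sequence of normalized functions $Z\in\cZ$ \emph{regular at scale $L$} if $Z$ and $Z^2F'=Z'^2-ZZ''$ have the profiles $\pi|y|$ and $2\pi|y|$ in $\C$. In that case $|Z^{(m)}|\leq e^{\pi|y|+o(L)}$ for $|z|\ll L$ and fixed $m$, by \eqref{hartogs} and Cauchy's estimates.

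A \emph{diamond} is the boundary of a square with two opposite vertices on $\R$. Given a regular sequence and a diamond in $|z|\ll L$, Lemma 3 lets us move these two vertices by $o(L)$ so that
\begin{equation}\label{diamond}
|Z|=e^{\pi|y|+o(L)},\qquad |F'|=e^{o(L)}
\end{equation}
along the whole diamond. Only a set of measure $o(L)$ is forbidden for each vertex. We call such a diamond \emph{regular}.

A fixed $Z$ with (A) and (B) is regular at every scale. Indeed, integrating (A) gives $L^{-1}\log|Z(Lz)|\to\pi|y|$ off $\R$. Monotonicity in $|y|$ gives the upper bound near $\R$, and (B) then gives the second profile. In particular the zeros of $Z$ have density $1$. For a stationary $Z$ with (A) and (B), the expected number of zeros in $[0,1)$ is therefore $1$.

\begin{lemm}
Along the subsequence in Lemma 1, each $\nu_{k,T}$ converges weakly to the probability measure
\[
\nu_k(S)=\mathbb E\,\#\{\text{gaps }[b,b']\text{ of }Z^{(k)}:\ 0\leq b<1,\ b'-b\in S\}.
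\]
\end{lemm}

\begin{proof}
Let $\omega,\psi\geq0$ be continuous with compact support, and $\int\omega=1$. Summing over the gaps of $Z_T^{(k)}$, we have
\[
\int\psi\,d\nu_{k,T}=\mathbb E\sum\omega(b)\psi(b'-b)+o(1).
\]
Hurwitz's theorem and Fatou's lemma give $\liminf\int\psi\,d\nu_{k,T}\geq\int\psi\,d\nu_k$. The mass of $\nu_k$ is $1$, and that of $\nu_{k,T}$ tends to $1$ by interlacing and the Riemann--von Mangoldt formula. The lemma follows.
\end{proof}

\begin{lemm}
Let $L\to\infty$, and let $h=h_L$ be holomorphic in $|z|<7L$, with $|h|\leq e^{o(L)}$ there and $\max_{|z|\leq1}|h|\geq e^{-o(L)}$. Then, uniformly for $x\in[-2L,2L]$ outside a set of measure $o(L)$, we have $h(x)\neq0$ and $h(x+w)/h(x)\to1$ locally uniformly in $w\in\C$.
\end{lemm}

\begin{proof}
Any profile of $h$ is at most $0$, and it vanishes at the origin by \eqref{hartogs} and upper semicontinuity. So it is identically $0$. Hence $h$ has $N=o(L)$ zeros $\rho$ in $|z|<6L$. The harmonic function $\log|h|-\sum_\rho\log|(z-\rho)/L|$ has mean modulus $o(L)$ in this disc, and so
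\[
\frac{h'}{h}(z)=\sum_\rho\frac1{z-\rho}+o(1)\qquad(|z|\leq3L).
\]
The weak $L^1$ inequality for Cauchy transforms shows that $|\sum(x-\rho)^{-1}|>\eta$ on a set of real $x$ of measure $O(N/\eta)$. For $K\geq1$, the $x$ within distance $K$ of a zero have measure $O(KN)$, and the integral of $\sum|x-\rho|^{-2}$ over the other $x$ is $O(N)$. Letting $\eta\to0$ and $K\to\infty$ slowly, we find that $(h'/h)(x+w)\to0$ for bounded $w$, outside a set of $x$ of measure $o(L)$.
\end{proof}

\section{Proof of the Proposition}

We pass to subsequences freely, and mostly suppress the index $n$.

\subsection*{Choice of two functions}
Let $\mathcal E_J$ be the event that $[0,1]$ contains an endpoint either of a gap of $Z$ with length outside $\{a_1,\dots,a_J\}$, or of a gap of $Z^{(j)}$ whose length $\ell$ satisfies $0<|\ell-\alpha|<1/J$. Then $\PP(\mathcal E_J)\to0$ as $J\to\infty$. By the theorems of Birkhoff and Egorov there is a set $\mathcal G$, of probability as close to $1$ as we please, on which (A) and each of the limits
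\begin{equation}\label{egorov}
\frac1{2R}\operatorname{meas}\{|x|\leq R:\ Z(x+\cdot)\in\mathcal E_J\}\to\PP(\mathcal E_J)\qquad(R\to\infty)
\end{equation}
hold uniformly.

Fix a typical $Z\in\mathcal G$, normalized by $Z(0)=1$. Its translates equidistribute with respect to $\PP$, and it obeys Birkhoff's theorem for the countably many events used below. By Poincar\'e recurrence there are $t_n\to\infty$ such that $Z(t_n+\cdot)$ lies in $\mathcal G$ and tends to $Z$. Since $F'(0)>0$, we may change $t_n$ by $o(1)$ so that $F(t_n)=F(0)$; this does not affect the uniformity above. Put
\[
\tZ(z)=\frac{Z(t_n+z)}{Z(t_n)},\qquad E=\tZ-Z.
\]
Then $E(0)=E'(0)=0$ and $E\to0$ locally uniformly. Also $E\not\equiv0$, since for periodic $F$ the derivative $F'$ would decay exponentially in $y$, contrary to (B). So there is a unique $R=R_n$ with
\[
\max_{|z|\leq R}|E(z)|e^{-\pi|y|}=e^{-R},
\]
and $R\to\infty$. The uniformity in (A) gives $|Z|,|\tZ|\leq e^{\pi|y|+o(R)}$ for $|z|\ll R$. Hence $E$ has a profile $\pi|y|+u$ at scale $R$, where $u$ is upper semicontinuous and, by \eqref{hartogs},
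\begin{equation}\label{u}
u\leq0\ \text{ in }\C,\qquad u\leq-1\ \text{ in }|z|<1,\qquad\sup_{|z|\leq1}u\geq-1.
\end{equation}

\subsection*{Matching the zeros}
We say that $x\in\R$ is \emph{$K$-matched} if there is a real $U$ with $|U|\leq1/K$ such that $\tZ(z+U)/Z(z)$ is holomorphic, and within $1/K$ of $1$, on $|z-x|\leq K$.

Let $I$ be a compact real interval on which $u<0$, and let $x$ be uniformly distributed in $RI$. We claim that for fixed $K$
\begin{equation}\label{matched}
x\text{ is $K$-matched with probability }1-o(1).
\end{equation}
By \eqref{hartogs} we have $|E|\leq e^{-cR}$ within any bounded distance of $RI$, for some $c>0$. By Lemma 3 we have $|Z(x+i)|=e^{o(R)}$ with probability $1-o(1)$. The law of $Z(x+\cdot)$ tends to $\PP$. Using Skorokhod's representation, we may therefore suppose that $Z(x+\cdot)$ and $\tZ(x+\cdot)$, divided by the same constant, converge almost surely to one function $Z_*$ with law $\PP$.

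Choose $K'\in(K,K+1)$ with $Z_*(\pm K')\neq0$. For large $n$ the two functions have equally many zeros in $[-K',K']$, and corresponding zeros differ by $o(1)$. By \eqref{egorov}, all the gaps between these zeros have lengths in $\{a_1,\dots,a_J\}$, except with probability $O_{I,K}(\PP(\mathcal E_J))+o(1)$. Corresponding gaps are then equal for large $n$, so one set of zeros is the other shifted by some $U=o(1)$. The quotient $\tZ(z+U)/Z(z)$ is holomorphic on $|z-x|\leq K'$ and tends to $1$ on the boundary. Letting $J\to\infty$ proves \eqref{matched}.

We now count the zeros of $E$ in $|z-x|<K$. If $U=0$, they include those of $Z$. Suppose that $U\neq0$, and put $q=\tZ/Z$. If $b$ is a zero of $Z$ of order $m$, then
\[
q(b+Uw)\to(1-1/w)^m\qquad(w\neq0).
\]
By Hurwitz's theorem this gives $m-1$ solutions of $q=1$ with $\Re w\to\frac12$. Let $b'$ be the next distinct zero of $Z$. On the real interval separating $\{b,b+U\}$ from $\{b',b'+U\}$ the function $q$ is positive, with limits $0$ and $\infty$ at the two ends. This gives one more solution.

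So in either case the number of zeros of $E$ in $|z-x|<K$ is at least the number of zeros of $Z_*$ in $(-K,K)$, less one. The latter quantity has mean $2K-1$. We average over $x$, apply Fatou's lemma and let $K\to\infty$. It follows that the Riesz measure of $\pi|y|+u$ gives $I$ mass at least $|I|$. Hence
\begin{equation}\label{sub}
u\text{ is subharmonic in the open set }\Omega=\{u<0\}.
\end{equation}

\subsection*{The closeness spreads}
By \eqref{u} and the maximum principle, $\Omega$ contains both open half-planes and $(-1,1)$. Suppose that $b$ is the least positive number with $u(b)=0$. By \eqref{sub}, $u$ is negative and subharmonic in the disc $|z-b|<1$ slit along $[b,b+1)$. The function $\sqrt{b-z}$ maps this domain onto a half-disc. Hopf's lemma there gives $u(z)\leq-c\,\Re\sqrt{b-z}$ near $b$, with $c>0$. The mean of $\pi|y|+u$ on $|z-b|=r$ is then at most $2r-2c\sqrt r/\pi$, which is negative for small $r$. But $\pi|y|+u$ is subharmonic and vanishes at $b$, a contradiction.

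The negative axis is treated in the same way, so $\Omega=\C$. A subharmonic function bounded above in $\C$ is constant, and \eqref{u} gives $u\equiv-1$. Thus \eqref{matched} holds for $I=[-1,1]$, and
\begin{equation}\label{E}
|E(z)|\leq e^{-R+\pi|y|+o(R)}\qquad(|z|\ll R).
\end{equation}

\subsection*{A Wronskian}
For holomorphic $Y$ define
\[
\mathcal W[Y]=-\det\begin{pmatrix}Z&Z'&Y\\Z'&Z''&Y'\\Z''&Z'''&Y''\end{pmatrix}
=Z^3F'^2\Big(\frac{(Y/Z)'}{F'}\Big)'.
\]
This operator annihilates $Z$ and $Z'$. Let $W=\mathcal W[E]$, and let $v$ be its profile at scale $R$. By \eqref{E} we have $v\leq-1+3\pi|y|$. We claim that
\begin{equation}\label{v0}
v(0)=-1.
\end{equation}

If not, there is $c>0$ such that $|W|\leq e^{-(1+c)R}$ on $|z|\leq2\eta R$, for all sufficiently small fixed $\eta>0$ and large $n$. Take $\eta<c/10$, and a regular diamond with real vertices $\pm\eta R+o(R)$. Integrating twice along it, and using \eqref{diamond} at scale $R$, we find constants $c_1,c_2$ such that
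\[
E/Z=c_1+c_2F+O(e^{-(1+c)R+o(R)})
\]
on the diamond. By the maximum principle,
\[
E-c_1Z+c_2Z'\ll e^{-(1+c-\pi\eta)R+o(R)}
\]
inside it. Since $E(0)=E'(0)=0$ and $(Z'^2-ZZ'')(0)=F'(0)\neq0$, the constants $c_1,c_2$ obey the same bound. So $E\ll e^{-(1+c-2\pi\eta)R+o(R)}$ inside the diamond. This contradicts $u\equiv-1$ and proves \eqref{v0}.

\subsection*{Good points}
Fix a countable base of open sets of $\cZ$. For each basic set $\mathcal O$ and each type, consider the event that $[0,1]$ contains a marked point $b$ of that type with $Z(b+\cdot)\in\mathcal O$. Let $\mathcal M_1,\mathcal M_2,\dots$ be those of these events that have positive probability. As $Z$ is typical, none of its integer translates belongs to any of the others.

Let $L=L_n$ be integers tending to infinity sufficiently slowly. Then all $x\in[-R,R]$ outside a set of measure $o(R)$ have the following properties, uniformly in $x$.
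\begin{itemize}
\item[(a)] The point $x$ is $100L$-matched, and $|Z(x+i)|=e^{o(R)}$.
\item[(b)] No gap of $\tZ^{(j)}$ within $100L$ of $x$ has length $\ell$ with $0<|\ell-\alpha|<1/R$.
\item[(c)] The function $Z(x+\cdot)/|Z(x+i)|$ is regular at scale $L$.
\item[(d)] For each fixed $m$, the proportion of $x'\in[x-L,x+L]$ with $Z(x'+\cdot)\in\mathcal M_m$ is $\PP(\mathcal M_m)+o(1)$.
\end{itemize}
Here (a) follows from \eqref{matched} and Lemma 3, and (b) from \eqref{egorov}. The limits in (c) and (d) hold $\PP$-almost surely at $x=0$ as $L\to\infty$. So they hold with prescribed errors $o(1)$ on events, one for each $L$, whose probabilities tend to $1$. We apply Birkhoff's theorem to these events.

We call such $x$ \emph{good}. Cover $[-R,R]$ by consecutive intervals of length $L$. Only $o(R/L)$ of them contain no good point. Let $P(z)=\prod_\beta\big((z-\beta)/R\big)$, where $\beta$ runs over the midpoints of those intervals, each repeated $ML$ times. We let the integer $M$ tend to infinity so slowly that $\deg P=o(R)$. Then $P$ has profile $0$ at scale $R$, and $PW$ has profile $v$.

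\subsection*{An extremal point}
For $\eta>0$ consider, on $|z|\leq R/2$,
\[
\Phi(z)=\log|P(z)W(z)|-3\pi|y|-\eta\Big(|y|+\frac{x^2-y^2}{R}\Big).
\]
The last bracket is at least $|z|^2/R$. So $\Phi(z)\leq-R-\eta|z|^2/R+o(R)$. On the other hand $\max\Phi\geq-R-o(R)$, by \eqref{v0} and the sub-mean value inequality for $v$ on small discs about $0$. Hence the maximum is attained only where $|z|=o(R)$, and this remains true if $\eta\to0$ slowly enough.

As $\Phi$ is subharmonic off $\R$, it attains its maximum at a real point $x_0$. We obtain
\begin{equation}\label{Wlow}
|W(x_0)|\geq e^{-R-o(R)}
\end{equation}
and
\begin{equation}\label{PW}
|(PW)(x_0+z)|\leq|(PW)(x_0)|\,e^{3\pi|y|+2\eta|z|}\qquad(|z|\leq R/4).
\end{equation}
By Jensen's formula and the bound on $\deg P$, the polynomial $P$ has $O(r)$ zeros within distance $r$ of $x_0$, for every $r>0$. Every $\beta$ is therefore at distance $\gg ML$ from $x_0$. In particular there is a good point $x_*$ within $L$ of $x_0$. Moreover $\sum(\beta-x_0)^{-2}\ll1/(ML)$. Put
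\[
\mu=\mu_n=\sum_\beta\frac1{\beta-x_0}.
\]
Then $|\mu|L=o(R)$, and we may assume that $\mu_n$ converges in $[-\infty,\infty]$. For $|z|\leq20L$ we have $P(x_0+z)/P(x_0)=\exp(-\mu z+O(L/M))$.

We now move the origin to $x_0$. Then \eqref{PW} gives
\begin{equation}\label{Wup}
|W(z)|\leq|W(0)|\,e^{\mu x+3\pi|y|+o(L)}\qquad(|z|\leq20L).
\end{equation}
With $\kappa=|Z(x_*+i)|=e^{o(R)}$, the function $Z/\kappa$ is regular at scale $L$.

\subsection*{The local perturbation}
By (a) we can write $\tZ(z+U)=Z(z)(1+B(z))$, where $B$ is holomorphic in $|z|\leq99L$ and $|U|,|B|\leq1/(100L)$. Take a regular diamond $\Gamma$ with real vertices $\pm50L+o(L)$. We may choose these at distance more than $2|U|$ from the zeros of $Z$, since this excludes only a set of measure $O(1)$.

On $\Gamma$ we have $\tZ/Z=1+O(e^{-R+o(R)})$, by \eqref{E}. If $Z$ has $N\geq1$ zeros inside $\Gamma$, then
\[
NU=\frac1{2\pi i}\int_\Gamma z\Big(\frac{\tZ'}{\tZ}-\frac{Z'}{Z}\Big)dz
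=-\frac1{2\pi i}\int_\Gamma\log\frac{\tZ}{Z}\,dz.
\]
So $U\ll e^{-R+o(R)}$. The same bound follows for $B$, first on $\Gamma$ and then inside it. Taylor's formula now gives $E=BZ-UZ'+O(e^{-2R+o(R)})$ for $|z|\leq30L$. Writing $g=B'$, we deduce that
\begin{equation}\label{Wg}
W=Z^3F'^2(g/F')'+O(e^{-2R+o(R)})\qquad(|z|\leq20L).
\end{equation}
By \eqref{Wlow} and $|\mu|L=o(R)$, the error here is negligible compared with the right side of \eqref{Wup}.

Suppose that $\mu\geq0$; the other case is its mirror image. Put $\Lambda=|W(0)|/(\kappa^3(1+\mu))$. Take regular diamonds $\Gamma_1$ and $\Gamma_2$, the first with real vertices $-12L+o(L)$ and $x_1=-10L+o(L)$, the second with real vertices $x_1$ and $10L+o(L)$. On both of them \eqref{diamond}, \eqref{Wup} and \eqref{Wg} give
\[
|(g/F')'|\leq(1+\mu)\Lambda e^{\mu x+o(L)}.
\]
Let $c_0=(g/F')(x_1)$, and integrate from $x_1$ along the sides, where $|dz|=\sqrt2\,|dx|$. This absorbs the factor $1+\mu$, and we get
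\[
|g-c_0F'|\leq\Lambda e^{\mu x_1+o(L)}\ \text{ on }\Gamma_1,\qquad
|g-c_0F'|\leq\Lambda e^{\mu x+o(L)}\ \text{ on }\Gamma_2.
\]
Since $g$ is holomorphic, $\int_{\Gamma_1}z(g-c_0F')\,dz=-2\pi ic_0N_1$, where $N_1\geq1$ is the number of zeros of $Z$ inside $\Gamma_1$. Hence $|c_0|\leq\Lambda e^{\mu x_1+o(L)}$. The function
\[
h(z)=\Lambda^{-1}e^{-\mu z}g(z)
\]
is therefore bounded by $e^{o(L)}$ on $\Gamma_2$, and so in the disc $|z|<7L$, which $\Gamma_2$ encloses.

The main term in \eqref{Wg} equals $Z^3F'g'-Z^3F''g$. Both $Z^3F'$ and $Z^3F''$ are cubic forms in $Z,Z',Z'',Z'''$, so at the origin they have modulus at most $\kappa^3e^{o(L)}$. Evaluating \eqref{Wg} there gives
\[
1+\mu\leq e^{o(L)}\big((1+\mu)|h(0)|+|h'(0)|\big).
\]
Thus $h$ satisfies the hypotheses of Lemma 5. For $x\in[-2L,2L]$ outside a set of measure $o(L)$ we conclude that
\begin{equation}\label{flat}
g(x)\neq0,\qquad g(x+w)=g(x)e^{\mu w}(1+o(1))\quad\text{locally uniformly in }w.
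\end{equation}

\subsection*{Conclusion}
Let $b$ be a marked point of $Z$. Its type, together with any basic neighbourhood of $Z(b+\cdot)$, defines one of the events $\mathcal M_m$. By (d) this event occurs at a set of points of $[-2L,2L]$ of measure $\gg_mL$, and \eqref{flat} holds at some of them. We shrink the neighbourhood slowly. This gives marked points $b_n$ of $Z$, of the same type as $b$, at which \eqref{flat} holds and for which $Y_n=Z(b_n+\cdot)$ tends to $Z(b+\cdot)$ in $\cZ$. Put
\[
\tY_n=\frac{\tZ(b_n+U+\cdot)}{1+B(b_n)},\qquad A_n=\log\frac{1+B(b_n+\cdot)}{1+B(b_n)}.
\]
After multiplying $Y_n$ and $\tY_n$ by a common constant, we have (i) and (ii).

If an endpoint of $[0,\alpha]$ is a zero of $Y_n$ of order greater than $j$, it is a zero of $\tY_n$ of the same order. Otherwise it is a simple zero of $Z^{(j)}(b+\cdot)$, and since $A_n\ll e^{-R+o(R)}$, the function $\tY_n^{(j)}$ has a zero within $e^{-R+o(R)}$ of it. By Hurwitz's theorem $\tY_n^{(j)}$ has no other zeros near $[0,\alpha]$. So it has a gap there of length $\alpha+O(e^{-R+o(R)})$. By (b) this length is exactly $\alpha$, which proves (iii). \qed

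\section{Proofs of Theorems 1 and 2}

\subsection*{Proof of Theorem 2}
Suppose that $\nu_k$ is purely atomic and that $\nu_l(\{\alpha\})>0$ for some $\alpha>0$. Pass to a subsequence as in Lemma 1, rename $Z^{(k)}$ as $Z$, and put $j=l-k$. By Lemma 4, the length of every gap of $Z$ is almost surely an atom of $\nu_k$, and $Z$ has marked points with positive probability. By Lemma 2 and the ergodic decomposition, we can fix a function $Z$ which has marked points, satisfies (C), and satisfies the conclusion of the Proposition. Let $\mu=\lim\mu_n$.

Call a zero of $Z^{(j)}$ \emph{fixed} if $Z$ vanishes there to order greater than $j$, and \emph{free} otherwise. A free zero is simple, and $Z$ vanishes there to some order $m$ with $0\leq m<j$. Between two consecutive distinct zeros of $Z^{(j-1)}$ there is a free zero. So a gap of $Z^{(j)}$ of length $\alpha$ has at least one free endpoint.

\medskip
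\emph{The case $\mu=\pm\infty$.} Take any marked point and apply the Proposition. Let $a\in\{0,\alpha\}$ be a free endpoint, at which $Y_n$ vanishes to order $m$. By (ii) and Cauchy's estimates,
\[
(e^{A_n})^{(r)}(a)\sim\varepsilon_n\mu_n^{r-1}e^{\mu_na}\qquad(r\geq1).
\]
Leibniz's rule and (i) then give
\[
|\tY_n^{(j)}(a)|\asymp|\varepsilon_n||\mu_n|^{j-m-1}e^{\mu_na}.
\]
As the zero is simple in the limit, it moves by an amount of this order when we pass from $Y_n$ to $\tY_n$. A fixed endpoint does not move. If both endpoints are free, the ratio of their displacements tends to $0$ or $\infty$ in modulus. In all cases the length of the gap changes, contrary to (iii).

\medskip
\emph{The case of finite $\mu$.} Let $\varphi(z)=\int_0^ze^{\mu w}\,dw$. For a marked point $b$ and small complex $s$, the function $(Ze^{s\varphi})^{(j)}$ has zeros near $b$ and $b+\alpha$ which depend holomorphically on $s$, a fixed zero remaining where it is. Let $\Delta_b(s)$ be their difference, so that $\Delta_b(0)=\alpha$. We first show that $\Delta_b$ is not constant.

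By induction $(e^{s\varphi})^{(r)}=e^{s\varphi}p_r(se^{\mu z})$, where $p_r$ is a monic polynomial of degree $r$. Hence
\[
(Ze^{s\varphi})^{(j)}=e^{s\varphi}\,\Pi(z,se^{\mu z}),\qquad
\Pi(z,w)=\sum_{r=0}^j\binom jrZ^{(j-r)}(z)\,p_r(w).
\]
At a free zero the polynomial $\Pi(z,\cdot)$ is not identically zero, so a free zero is a nonconstant function of $s$. This settles the matter if one endpoint is fixed.

Suppose that both endpoints are free and that $\Delta_b\equiv\alpha$. Then the polynomials
\[
\frac{\Pi(z,w)}{Z(z)}\qquad\text{and}\qquad\frac{\Pi(z+\alpha,e^{\mu\alpha}w)}{Z(z+\alpha)}
\]
have a common root $w$ for all $z$ in some open set, and their resultant vanishes identically. The resultant is a polynomial in the values of $Z^{(r)}/Z$, $1\leq r\leq j$, at $z$ and at $z+\alpha$. It is a nonzero polynomial, because suitable values turn $\Pi/Z$ into any given monic polynomial of degree $j$. Finally $Z^{(r)}/Z$ is $-F^{(r-1)}$ plus a polynomial in lower derivatives of $F$. We thus have a relation forbidden by (C). So $\Delta_b$ is not constant.

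Let $d\geq1$ be the least order of vanishing of $\Delta_b(s)-\alpha$ at $s=0$, over all marked points of $Z$, and let $b$ attain it. Translating $\varphi$ only multiplies it by a positive number and adds a constant. So these orders do not depend on the choice of origin, and they are at least $d$ at every marked point of every translate of $Z$. We take $b$ as the origin and apply the Proposition to it.

By (ii) we have $\varepsilon_n\to0$ and $\varphi_n:=A_n/\varepsilon_n\to\varphi$. Let $H_n(\lambda,s)$ be the difference between the zeros near $\alpha$ and near $0$ of
\[
\big(Y_ne^{\lambda\varphi_n+s\varphi}\big)^{(j)}.
\]
By (i), $H_n$ is holomorphic on a fixed neighbourhood of $(0,0)$ and converges uniformly there to $\Delta_b(\lambda+s)$. Now $\lambda=0$ corresponds to $Y_n$, and $\lambda=\varepsilon_n$ to $\tY_n$. By (i) and (iii), both $H_n(0,s)-\alpha$ and $H_n(\varepsilon_n,s)-\alpha$ vanish at $s=0$ to order at least $d$. Therefore
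\[
0=\frac{\partial_s^{d-1}H_n(\varepsilon_n,0)-\partial_s^{d-1}H_n(0,0)}{\varepsilon_n}\longrightarrow\Delta_b^{(d)}(0)\neq0.
\]
This contradiction proves Theorem 2. \qed

\subsection*{Proof of Theorem 1}
Fix a subsequence as in Lemma 1, so that all the $\nu_k$ exist. The support of $\nu_k$ is contained in $\mathcal L_k$, and $\nu_k((0,\infty))>0$ by Lemma 4. If $\mathcal L_k$ is countable, then $\nu_k$ is purely atomic. By Theorem 2, for every $l>k$ the measure $\nu_l$ has no atoms in $(0,\infty)$, and so $\mathcal L_l$ is uncountable. Hence no two of the sets $\mathcal L_k$ are countable. \qed

\subsection*{Proof of the Corollary}
Suppose that $D_l^{+}$ or $D_l^{-}$ has a jump at $\alpha>0$. Then there are $c>0$ and $T_n\to\infty$ such that $\nu_{l,T_n}([\alpha-1/n,\alpha+1/n])\geq c$. Along a subsequence we obtain limits $\nu_0$ and $\nu_l$ with $\nu_l(\{\alpha\})\geq c$. Under AH the measure $\nu_0$ is supported on $\frac12\mathbb Z$, and this contradicts Theorem 2. \qed

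\end{document}
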